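\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}

\title{Determination of quantum vorticity from the scattering of first and second sound.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract}
The Born amplitudes for the scattering of first and second sound by a vortex
tangle are calculated for a general equation of state, with thermal expansion
and with both fluids in motion. They correct two of the four amplitudes in the
literature. They can be inverted for the superfluid vorticity, the normal
vorticity, the line density and the anisotropy of the tangle. For weak
scatterers a convergent iteration extends the inversion to all orders of
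multiple scattering. For a smooth tangle without mean flow, the exact
amplitudes are proved to determine the line density and the anisotropy however
opaque the tangle is, provided that the thermal expansion does not vanish.

\newpage

Much of what is known about the density of quantized vortices in Helium II comes
from the damping of second sound\cite{donnelly,hv}. Even in its most refined,
local form this technique measures a projection of the line density, from which
the density itself is inferred by assuming isotropy\cite{roche}. Scattered waves
carry more information. In a classical fluid they give the Fourier transform of
the vorticity\cite{lundrojas}, and the scattering of first sound by a quantized
line has long been understood\cite{pita}. Lund and Steinberg\cite{ls} proposed
second sound scattering as a probe, and computed its Born amplitude near the
lambda point. An Aharonov-Bohm variant was put forward soon
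afterwards\cite{ds}. The most complete theory known to us is that of Coste and
Lund\cite{cl}, who treated both sounds and their mutual conversion in the first
Born approximation, with the normal fluid at rest and without thermal expansion.
Their second sound amplitude is stated for temperatures between 1.75 and 2.15 K.
For the inverse problem, the closest result belongs to elasticity, where there
are also two wave speeds: Lassas {\it et al.}\cite{lassas} have shown that
singly scattered waves determine an anisotropic perturbation of the medium.
In this Letter we remove the restrictions of Refs. \cite{ls,cl} on the
equation of state and on the normal flow, and we solve the inverse problem,
first in the Born approximation and then beyond it.

A tangle acts on sound through its coarse-grained vorticity $\vec\omega_s$ and
through the nonnegative symmetric tensor
\beq
M_{ij}=\Gamma L\,\langle\delta_{ij}-t_it_j\rangle ,\qquad {\rm tr}\,M=2\Gamma L .
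\eeq
Here $\Gamma$ is the quantum of circulation, $L(\vec x)$ is the line length per
unit volume, and the bracket is a local average over the unit tangent $\vec t$.
For locally parallel lines $-M$ is the tensor called $\Omega$ in Ref. \cite{ls}.
A simple argument shows why attenuation is not enough. Along a ray of direction
$\hat k$ it measures $\int\hat k\cdot M\hat k\,dl$. Adding
$\nabla_i\xi_j+\nabla_j\xi_i$ to $M_{ij}$, with $\vec\xi$ small and confined to
the tangle, changes none of these integrals\cite{shara}, yet it changes
$\Gamma L$ by $\nabla\cdot\vec\xi$. A wave deflected from $\hat k$ to $\hat r$
samples $\hat r\cdot M\hat k$ instead, and can see what the rays miss.

Three points have to be settled before this remark becomes a method. The first
is to find the amplitudes, keeping the thermal expansion, since it alone lets
first sound feel mutual friction. The second is to disentangle $M$ from the
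vorticities of the two fluids. The third is that a dense tangle scatters a wave
many times.

For the first point we use the two-fluid equations\cite{khalat}. As in Refs.
\cite{ls,cl}, viscosity, heat conduction, frictional heating and vortex
self-induction are left out:
\beq
\label{twofluid}
\begin{aligned}
\partial_t\rho+\nabla\cdot\vec J&=0, &
\partial_t(\rho S)+\nabla\cdot(\rho S\vec V_n)&=0,\\
\partial_tJ_i+\nabla_j\Pi_{ij}&=0, &
\partial_t\vec V_s+\vec V_s\cdot\nabla\vec V_s+\nabla\mu&=\vec f .
\end{aligned}
\eeq
The notation is the usual one, $S$ being the entropy per unit mass. With
$\vec W=\vec V_n-\vec V_s$ and $\vec P=\rho_n\vec W$,
\begin{gather*}
\vec J=\rho\vec V_s+\vec P,\qquad \Pi_{ij}=p\delta_{ij}+V_{si}J_j+P_iV_{nj},\\
dp=\rho\,d\mu+\rho S\,dT+\vec P\cdot d\vec W,\qquad
\vec f=\frac{\rho_n}{2\rho}\left[BM\vec W+B'\,\vec W\times(\nabla\times\vec V_s)\right].
\end{gather*}
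The mutual friction coefficients $B>0$ and $B'$ are taken as real constants.

The calculation is short in conjugate variables of the kind used in multifluid
hydrodynamics\cite{prix}. Let the constant $b_0$ be the equilibrium value of
$\rho_n/\rho S$, and define
\begin{align*}
N_n&=b_0\rho S, & \vec J_n&=N_n\vec V_n, & \vec\pi_n&=\vec V_s+\vec P/N_n,\\
N_s&=\rho-N_n, & \vec J_s&=\vec J-\vec J_n, & \vec\pi_s&=\vec V_s,
\end{align*}
together with $\mu_s=\mu+V_s^2/2$,
$\mu_n=\mu_s+T/b_0+\vec V_n\cdot\vec P/N_n$ and $\eta=\rho_n-N_n$. The last
quantity vanishes in equilibrium. Subtracting $\rho$ times the superfluid
equation from the momentum equation leaves
\[
N_n(\partial_t+\vec V_n\cdot\nabla)(\vec P/N_n)+\rho S\nabla T+P_j\nabla V_{nj}
=\vec P\times(\nabla\times\vec V_s)-\rho\vec f .
\]
Eqns. (\ref{twofluid}) are therefore equivalent to
$\partial_tN_{s,n}+\nabla\cdot\vec J_{s,n}=0$ and
\beq
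\label{momenta}
\begin{aligned}
\partial_t\vec\pi_s+\nabla\mu_s&=\vec V_s\times(\nabla\times\vec\pi_s)+\vec f,\\
\partial_t\vec\pi_n+\nabla\mu_n&=\vec V_n\times(\nabla\times\vec\pi_n)
+\frac{\eta}{N_n}\vec W\times(\nabla\times\vec\pi_s)-\frac{N_s}{N_n}\vec f .
\end{aligned}
\eeq
The energy density is $E=\frac12\rho V_s^2+\vec V_s\cdot\vec P+E_0$, where
$dE_0=\mu\,d\rho+T\,d(\rho S)+\vec W\cdot d\vec P$. In the new variables,
\begin{gather}
dE=\mu_sdN_s+\mu_ndN_n+\vec J_s\cdot d\vec\pi_s+\vec J_n\cdot d\vec\pi_n,
\label{dE}\\
E=E_{\rm rest}(N_s,N_n)+\tfrac12N_s\pi_s^2+\tfrac12N_n\pi_n^2
-\frac{\eta N_n}{2\rho_n}(\vec\pi_n-\vec\pi_s)^2+O(W^4).
\label{energy}
\end{gather}

We linearize about a slow background with divergence-free velocities
$\vec u_s,\vec u_n$, vorticities $\vec\omega_s,\vec\omega_n$ and tensor $M$,
regarded as frozen while the sound crosses it. For sound of angular frequency
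$\nu$, the ratios $u/c_2$, $\omega/\nu$ and $B\Gamma L/\nu$ are assumed to be
of a small order $\epsilon$, with $c_2$ the speed of second sound. Background
variations of density and entropy are taken to be of order $\epsilon^2$. The
coefficients of the wave equation are kept to first order in $\epsilon$. Primes
on fields denote sound quantities, and from now on $\rho,\rho_s,\rho_n,S$ and $T$
stand for equilibrium values.

Let $(s_a,n_a)$, $a=1,2$, be orthonormal eigenvectors of the matrix
$\sqrt{\rho_i\rho_j}\,\partial^2E_{\rm rest}/\partial N_i\partial N_j$, where
$i,j=s,n$. Its eigenvalues $c_1^2>c_2^2$ are the squared sound speeds. The mass
flow and counterflow contents of mode $a$ are
\[
m_a=\frac{\sqrt{\rho_s}\,s_a+\sqrt{\rho_n}\,n_a}{\sqrt\rho},\qquad
w_a=\frac{\sqrt{\rho_s}\,n_a-\sqrt{\rho_n}\,s_a}{\sqrt\rho}.
\]
Thus $w_1^2+w_2^2=1$, and signs can be chosen so that $m_1=w_2$ and $m_2=-w_1$.
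Introduce mode amplitudes through
\begin{align*}
N_s'&=\sqrt{\rho_s}\sum_a s_ah^0_a/c_a, &
\vec\pi_s^{\,\prime}&=\sum_a s_a\vec j^{\,0}_a/\sqrt{\rho_s},\\
\mu_s'&=\sum_a s_ac_ah_a/\sqrt{\rho_s}, &
\vec J_s^{\,\prime}&=\sqrt{\rho_s}\sum_a s_a\vec j_a,
\end{align*}
and the same relations with $s$ replaced by $n$. Outside the flow $h^0_a=h_a$,
$\vec j^{\,0}_a=\vec j_a$, and
\begin{align*}
\rho'&=\sqrt\rho\sum_a\frac{m_ah_a}{c_a}, &
\frac{S'}{S}&=\sqrt{\frac{\rho_s}{\rho\rho_n}}\sum_a\frac{w_ah_a}{c_a},\\
p'&=\sqrt\rho\sum_a c_am_ah_a, &
ST'&=\sqrt{\frac{\rho_n}{\rho\rho_s}}\sum_a c_aw_ah_a .
\end{align*}
Applied to an isentropic compression, $h_a\propto c_am_a$, these give
\beq
\label{w1}
w_1w_2\,(c_1^2-c_2^2)=\sqrt{\frac{\rho_s}{\rho_n}}\;\rho S
\left(\frac{\partial T}{\partial\rho}\right)_S .
\eeq
So $w_1w_2\neq0$ exactly when the thermal expansion coefficient $\beta$ is
nonzero. In Helium $w_2$ is close to 1, and $\beta=0$ means $w_1=0$. The
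expressions for $\rho'$ and $S'$ hold everywhere if $h_a^0$ is used, and they
give $\eta'=\sqrt{\rho_s\rho_n/\rho}\,\sum_ag_ah^0_a/c_a$ with
\[
g_a=m_a\sqrt{\frac{\rho_n}{\rho_s}}
\left[\left(\frac{\partial\ln\rho_n}{\partial\ln\rho}\right)_S-1\right]+w_a(D-1),
\qquad D=\left(\frac{\partial\ln\rho_n}{\partial\ln S}\right)_\rho .
\]

The part of (\ref{energy}) that is quadratic in the sound and linear in the
background is
\[
N_s'\,\vec u_s\cdot\vec\pi_s^{\,\prime}+N_n'\,\vec u_n\cdot\vec\pi_n^{\,\prime}
-\eta'(\vec u_n-\vec u_s)\cdot(\vec\pi_n^{\,\prime}-\vec\pi_s^{\,\prime})
=\sum_{a,b}\frac{h_a^0}{c_a}\,\vec U_{ab}\cdot\vec j^{\,0}_b,
\]
where
\[
\vec U_{ab}=s_as_b\vec u_s+n_an_b\vec u_n-g_aw_b(\vec u_n-\vec u_s).
\]
Collect the eight components $(h_a,\vec j_a)$ in a vector $\psi$. By (\ref{dE}),
$\psi=(1+\cE)\psi^0$, where $\cE\psi$ has components
$(\sum_b\vec U_{ab}\cdot\vec j_b/c_a,\ \sum_b\vec U_{ba}h_b/c_b)$.

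It remains to linearize the right-hand sides of (\ref{momenta}). Those equations
show that the curls of $\vec\pi^{\,\prime}_{s,n}$ are of order $\epsilon$. So is
the change that the wave makes in $M$ by displacing the lines. Each of these
multiplies a background velocity and drops out, as does the term in $\eta$.
Projecting what is left onto the modes, with time dependence $e^{-i\nu t}$, we
obtain
\beq
\label{wave}
(-i\nu+\cD)\psi=-\cV\psi,\qquad \cV=G+i\nu\cE .
\eeq
Here $\cD\psi$ has components $(c_a\nabla\cdot\vec j_a,\ c_a\nabla h_a)$, and
$G\psi$ has components
\[
\Big(0,\ \sum_b\big[\vec\Omega_{ab}\times\vec j_b+\tfrac B2w_aw_bM\vec j_b\big]\Big),
\qquad
\vec\Omega_{ab}=\big(s_as_b-\tfrac{B'}2w_aw_b\big)\vec\omega_s+n_an_b\vec\omega_n .
\]
The derivation requires the interaction to be weak over one wavelength, but not
over the whole target. The word ``exact'' will refer below to solutions of Eqn.
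(\ref{wave}).

Let $e_a(\hat k)$ be the vector with $h_a=1$, $\vec j_a=\hat k$ and nothing in
the other mode, and put $k_a=\nu/c_a$. For an incident wave
$\psi_{\rm inc}=e_a(\hat k)e^{ik_a\hat k\cdot\vec x}$ we have
$\psi=\psi_{\rm inc}-\cR\cV\psi$, where $\cR$ is the outgoing inverse of
$-i\nu+\cD$. If $(\phi_b,\vec\phi_b)$ are the components of $\cV\psi$,
elimination of $\vec j_b$ gives
$-c_b^2(\nabla^2+k_b^2)h_b=i\nu\phi_b+c_b\nabla\cdot\vec\phi_b$. The scattered
wave far away in the direction $\hat r$ is thus
\beq
\label{far}
h_b=\frac{i\nu\,e^{ik_br}}{4\pi c_b^2\,r}\,A_{ba},\qquad
A_{ba}=\int d^3x\;e^{-ik_b\hat r\cdot\vec x}\,e_b(\hat r)\cdot\cV\psi .
\eeq

The Born term follows on putting $\psi=\psi_{\rm inc}$. Let a tilde denote the
transform $\int d^3x\,e^{-i\vec q\cdot\vec x}$, taken at
$\vec q=k_b\hat r-k_a\hat k\neq0$. Then
\[
A^{(1)}_{ba}=(\hat k\times\hat r)\cdot\tilde\Omega_{ab}
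+\tfrac B2w_aw_b\,\hat r\cdot\tilde M\hat k
+ik_b\hat k\cdot\tilde U_{ba}+ik_a\hat r\cdot\tilde U_{ab}.
\]
A divergence-free velocity has $\tilde u=i\vec q\times\tilde\omega/q^2$. Hence
$\hat k\cdot\tilde u$ and $\hat r\cdot\tilde u$ equal
$i(\hat k\times\hat r)\cdot\tilde\omega/q^2$ multiplied by $k_b$ and by $k_a$
respectively. With $\theta$ the scattering angle, we arrive at
\beq
\label{born}
A^{(1)}_{ba}=(\hat k\times\hat r)\cdot\left(H_s\tilde\omega_s+H_n\tilde\omega_n\right)
+\frac B2\,w_aw_b\,\hat r\cdot\tilde M\hat k ,
\eeq
where $\gamma_{ab}=k_a^2g_aw_b+k_b^2g_bw_a$ and
\[
H_s=-\frac{2k_ak_bs_as_b\cos\theta+\gamma_{ab}}{q^2}-\frac{B'}2w_aw_b,\qquad
H_n=-\frac{2k_ak_bn_an_b\cos\theta-\gamma_{ab}}{q^2}.
\]
Eqn. (\ref{born}) is our first main result. It covers all four channels, and
no thermodynamic approximation has gone into it.

To compare with earlier work, set $\beta=0$ and $\vec u_n=0$ and allow for the
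different normalization. For incident first sound we recover Eqns. (47) and
(51)--(53) of Ref. \cite{cl}. For second sound scattered into second sound we
find
\beq
\label{H22}
H_s=1-\frac{B'}2+\frac{D}{\cos\theta-1}-\frac{\rho_s}{\rho}\,\frac{\cos\theta}{\cos\theta-1},
\qquad D=-\frac{TS}{C_p\rho_n}\frac{\partial\rho_s}{\partial T},
\eeq
with $C_p$ the specific heat. Both Ref. \cite{ls} and Ref. \cite{cl} have $D/2$
in place of $D$. The other half comes from the Maxwell relation
$\partial S/\partial W^2=\frac12\partial(\rho_n/\rho)/\partial T$, which adds to
$S'$ a term linear in the background counterflow. Likewise, the amplitude of
Ref. \cite{cl} for conversion of second into first sound lacks the term in
$g_1$, although that term is present there for the opposite conversion.

There are two checks on (\ref{H22}). Its forward singularity is fixed by the
drift velocity of second sound, which for $\beta=0$ is
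\[
\vec U_{22}=\frac{\rho_s\vec u_s+\rho_n\vec u_n}{\rho}
+\left(\frac{2\rho_s}{\rho}-D\right)(\vec u_n-\vec u_s).
\]
This is Khalatnikov's entrainment law\cite{khalat}. Also, a dilute phonon gas
has $D=4/3$, so that the drift relative to the superfluid is
$\frac23(\vec u_n-\vec u_s)$. Such a gas is Lorentz invariant with limiting
speed $c_1$, and $2/3$ is indeed its Fresnel coefficient $1-c_2^2/c_1^2$. With
$D/2$ one would get $4/3$.

We turn to the second point. Fix $\vec q\neq0$. In any channel, and at any
angle $\theta\neq0$, this transfer is reached by a choice of frequency and
orientation, as in diffraction tomography\cite{wolf}. Interchanging emitter and
receiver replaces $(a,\hat k;b,\hat r)$ by $(b,-\hat r;a,-\hat k)$. This
preserves $\vec q$, $H_s$, $H_n$ and the last term of (\ref{born}), and it
reverses $\hat k\times\hat r$. Half the difference of the two amplitudes is
therefore the vorticity term, and half their sum is the friction term.

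Consider the difference, for $0<\theta<\pi$. Rotating the scattering plane about
$\vec q$ takes $\hat k\times\hat r$ through all directions normal to $\vec q$.
Both vorticities are normal to $\vec q$, so the vector
$H_s\tilde\omega_s+H_n\tilde\omega_n$ is known. It equals $\tilde\Omega_{ab}$
plus a fixed vector times $\nu^2/q^2$, and two angles isolate
$\tilde\Omega_{ab}$. The two-vectors $s,n,w$ are pairwise nonparallel, so the
matrices $s_as_b$, $n_an_b$, $w_aw_b$ are linearly independent. Hence
$\tilde\Omega_{ab}$ determines both $\tilde\omega_s$ and $\tilde\omega_n$,
whatever the value of $B'$.

The sum gives $F=\hat r\cdot\tilde M\hat k$ in each channel with $w_aw_b\neq0$.
Take the third axis along $\vec q$. Backscattering of second sound gives
$F_{\rm back}=-\tilde M_{33}$. For scattering through a right angle choose a
unit vector $\hat e$ normal to $\vec q$, and put
\[
\hat r=\hat q\cos\delta+\hat e\sin\delta,\qquad
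\hat k=\hat e\cos\delta-\hat q\sin\delta,\qquad \tan\delta=k_a/k_b .
\]
Then $F=\tilde M_{e3}\cos2\delta+\frac12(\tilde M_{ee}-\tilde M_{33})\sin2\delta$.
Call this $F_{22}(\hat e)$ for second sound, where $\delta=\pi/4$, and
$F_{21}(\hat e)$ for conversion of first into second sound, where
$\tan\delta=c_2/c_1$. With the latter value of $\delta$,
\beq
\label{invert}
\tilde M_{33}=-F_{\rm back},\quad
\tilde M_{ee}=2F_{22}(\hat e)-F_{\rm back},\quad
\tilde M_{e3}=\frac{F_{21}(\hat e)-F_{22}(\hat e)\sin2\delta}{\cos2\delta}.
\eeq
The remaining component is $\tilde M_{12}=F_{22}(\hat e_+)-F_{22}(\hat e_-)$,
where $\hat e_\pm=(\hat e_1\pm\hat e_2)/\sqrt2$. In particular,
\beq
\label{density}
\Gamma\tilde L(\vec q)=F_{22}(\hat e_1)+F_{22}(\hat e_2)-\tfrac32F_{\rm back}.
\eeq
We have shown that {\it the Born amplitudes always determine $\vec\omega_s$,
$\vec\omega_n$ and $L$, and determine all of $M$ when $\beta\neq0$.} The last
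condition is necessary. If $w_1=0$, the only measurable combination is
$\tilde M_{ee}\cos^2(\theta/2)-\tilde M_{33}\sin^2(\theta/2)$, from which
$\tilde M_{e3}$ is absent.

The third point, multiple scattering, takes more work. We begin with weak
scatterers, whose background fields vanish outside a ball $\cB$ of radius $R$.
Put $t_0=2R/c_2$ and write $\cR=\int_0^\infty dt\,e^{i\nu t}e^{-t\cD}$, where
$\nu$ has an infinitesimal positive imaginary part. In Fourier space $e^{-t\cD}$
is a unitary matrix. Let $\phi$ be supported in $\cB$. Each component of
$\partial_te^{-t\cD}\phi$ obeys a wave equation, so by Huygens' principle it
vanishes in $\cB$ for $t>t_0$. From then on $e^{-t\cD}\phi$ is equal in $\cB$ to
its weak limit for $t\to\infty$. That limit is $P_\perp\phi$, where $P_\perp$
projects onto transverse currents. For sources and field points in $\cB$ we may
therefore replace $\cR$ by
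\beq
\label{K}
K=\int_0^{t_0}dt\;e^{i\nu t}e^{-t\cD}+\frac i\nu\,e^{i\nu t_0}P_\perp .
\eeq
A similar truncation is used in numerical work\cite{vainikko}. The operator $K$
equals $i/\nu$ on transverse currents and has norm at most $t_0$ on their
complement. For $\nu\geq1/t_0$ it is thus, in Fourier space, a matrix of norm at
most $t_0$.

Suppose that measurements cover the band $1/R\leq q\leq q_{\rm max}$ with the
geometries described above. Since $q\leq2\nu/c_2$, they all have
$\nu\geq1/t_0$. Let $X(\vec x)$ list the components of
$M,\vec u_s,\vec u_n,\vec\omega_s,\vec\omega_n$. Give it a Euclidean norm $|X|$,
scaled so as to bound the matrix norm of $\cV$ for complex $X$ at every
frequency used. Write $\|\cdot\|$ for the $L^2$ norm. Let ${\cal C}_\tau$ be the
set of backgrounds supported in $\cB$ for which
\[
t_0\int\frac{d^3q}{(2\pi)^3}\,|\tilde X(\vec q)|\leq\tau<1 .
\]
This set is convex, and it is closed in $L^2$ by Fatou's lemma. On it $K\cV$ has
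norm at most $\tau$, so the Born series converges.

The term of order $l$ in $A_{ba}$ is a matrix element of $\cV(-K\cV)^{l-1}$.
Since $|e_a|=\sqrt2$, it is bounded by $2t_0^{l-1}$ times the $l$-fold
convolution of $|\tilde X|$, taken with measure $d^3q/(2\pi)^3$ and evaluated at
$\vec q$. The error of the Born formula is consequently
\beq
|A_{ba}-A^{(1)}_{ba}|\leq\frac{2\tau}{1-\tau}\,\sup|\tilde X| .
\eeq
For two backgrounds $X,Y$ in ${\cal C}_\tau$, change the $l$ factors $\cV$ one
at a time. The difference of the terms of order $l$ is then bounded by a sum of
$l$ such convolutions, each with one factor $|\tilde X-\tilde Y|$. This bound
depends on the geometry only through $\vec q$. By Young's inequality its $L^2$
norm is at most $2l\tau^{l-1}\|X-Y\|$, and the sum over $l\geq2$ is
\beq
\label{lip}
2\left[(1-\tau)^{-2}-1\right]\|X-Y\| .
\eeq

The Born inversion is a linear rule $I$ that gives $\tilde X(\vec q)$ from
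finitely many amplitudes with transfer $\vec q$. On the band it satisfies
$|I[A]|\leq\frac12C_I\max|A|$ for some constant $C_I$. We iterate it, in the
spirit of schemes known for scalar waves\cite{iter}. Start from $X_0=0$. Given
$X_j$, add $I[A_{\rm measured}-A(X_j)]$ to its Fourier transform inside the
band, leave the transform alone for $q<1/R$, and set it to zero for
$q>q_{\rm max}$. Let $X_{j+1}$ be the point of ${\cal C}_\tau$ nearest to the
result.

Let the true background $X$ belong to ${\cal C}_\tau$. The last step, a
projection onto a convex set, cannot increase the distance to $X$. Before that
step the error has three parts. For $q<1/R$, Schwarz's inequality bounds its
squared norm by $(4\pi/3)^2(2\pi)^{-3}\|X_j-X\|^2$. In the band the Born terms
cancel, leaving $I$ applied to the measurement error and to the difference
estimated in (\ref{lip}). For $q>q_{\rm max}$ the error is the unresolved part
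of $X$. Let $\Delta$ be the norm of that part plus the norm of $I$ applied to
the measurement error. Then $\|X_{j+1}-X\|\leq\kappa\|X_j-X\|+\Delta$, with
\[
\kappa^2=\frac2{9\pi}+C_I^2\left[(1-\tau)^{-2}-1\right]^2 .
\]
It follows that {\it whenever $\tau$ is small enough to make $\kappa<1$,}
\beq
\label{converge}
\|X_j-X\|\leq\kappa^j\|X\|+\frac{\Delta}{1-\kappa}.
\eeq
In the limit only noise and finite resolution remain as sources of error.

The constants are explicit for an unpolarized tangle, by which we mean one with
$\vec u_s=\vec u_n=0$ after coarse graining. Take $X=\frac B2M$ and
$|X|^2=\sum|X_{ij}|^2$. Now $\cV$ does not depend on frequency, so
$q_{\rm max}$ may be infinite. The factor 2 in the bounds is replaced by
$|w_aw_b|$, which cancels against the same factor in $I$. Eqns. (\ref{invert})
then give $C_I^2=27+4(c_1+c_2)^2/(c_1-c_2)^2$. If $c_1\geq5c_2$ we have
$C_I\leq6$, and perfect data return $M$ exactly for $\tau\leq0.07$.

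For such tangles uniqueness holds with no smallness condition at all. This is
our second main result:

{\it Let $\beta\neq0$ and $\vec u_s=\vec u_n=0$. If two smooth, nonnegative
tensors $M$ of compact support have the same exact amplitudes $A_{ba}$, in all
channels and directions, over some interval of frequencies, then they are
equal.}

The proof has four steps. It uses waves with complex wave vectors, a device of
Sylvester and Uhlmann that was later adapted to large vector
potentials\cite{cgo}. The additional ingredient here is the pairing of two waves
of different speeds, whose total wave vector is itself complex. Call the two
values of $\frac B2M$ $X$ and $Y$, choose $\cB$ to contain their supports, and
use units in which $R=c_2=1$. Constants $C$ may depend on $X$ and $Y$.

The first step turns the hypothesis into an integral identity. Put $y_a=c_ah_a$
and $\vec v=\sum_aw_a\vec j_a$. Eliminating the currents from (\ref{wave}) gives
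\beq
\label{second}
(\cL y)_a\equiv(\nabla^2+k_a^2)y_a+w_a\sum_bw_b\nabla\cdot(Z\nabla y_b)=0,\qquad
\vec v=\frac{1+Z}{i\nu}\,\nabla\sum_aw_ay_a,
\eeq
where $Z=(1+iX/\nu)^{-1}-1$ is symmetric. The real part of $1+Z$ is positive
definite for $\nu>0$, so the system is strongly elliptic and the Fredholm
alternative applies. The energy balance reads
$\nabla\cdot{\rm Re}\sum_ac_ah_a^*\vec j_a=-\vec v^{\,*}\cdot X\vec v$. A purely
outgoing solution has nonnegative flux at infinity, so it has $X\vec v=0$. It is
then a free outgoing wave, and vanishes. Hence $1+\cR G$ is invertible on
$L^2(\cB)$ for every $\nu>0$. By (\ref{K}) it is analytic in $\nu$, so the two
sets of amplitudes agree at all positive frequencies.

The difference of the amplitudes is a matrix element of
\[
G_X(1+\cR G_X)^{-1}-(1+G_Y\cR)^{-1}G_Y=(1+G_Y\cR)^{-1}(G_X-G_Y)(1+\cR G_X)^{-1}.
\]
Transposing $\cR$ amounts to reversing the sign of the currents, an operation
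that commutes with the symmetric matrix $G_Y$. Therefore
\beq
\label{ortho}
\int d^3x\;\vec v_Y\cdot(X-Y)\,\vec v_X=0
\eeq
for any scattering solutions of the two problems at the same frequency. The
identity extends to arbitrary solutions in a ball $\cB'$ larger than $\cB$.
Indeed, if $\psi$ is such a solution, $\psi+\cR G\psi$ is a free wave in $\cB'$.
Its expansion in regular spherical waves makes it a limit, on $\cB$, of
superpositions of plane waves, and $(1+\cR G)^{-1}$ is continuous.

The second step constructs the solutions to be used in (\ref{ortho}). We first
need to solve equations with the operator
$\cL_z=e^{-i\vec z\cdot\vec x}\cL e^{i\vec z\cdot\vec x}$ in a still larger ball
$\cB''$, for complex $\vec z$ with $|\vec z|\leq C\nu$. Conjugation with the
weight $e^{\lambda x^2/2}$, where $1\leq\lambda\leq\nu$, turns $\nabla+i\vec z$
into $\vec d=\nabla+i\vec z-\lambda\vec x$. The $d_j$ commute with one another,
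and $[d_j^\dagger,d_l]=2\lambda\delta_{jl}$. For
$Q_a=\vec d\cdot\vec d+k_a^2$ it follows that
\[
[Q_a^\dagger,Q_a]=4\lambda\sum_j(d_jd_j^\dagger+d_j^\dagger d_j),
\]
a special case of an identity of Tr\`eves\cite{treves}. Any smooth $\varphi$ of
compact support in $\cB''$ thus satisfies
\[
\|Q_a\varphi\|^2\geq4\lambda\left(\|\vec d\varphi\|^2+\|\vec d^{\,\dagger}\varphi\|^2\right)
\geq24\lambda^2\|\varphi\|^2 .
\]
We also have $k_a^2\|\varphi\|^2\leq\|Q_a\varphi\|\,\|\varphi\|
+\|\vec d\varphi\|\,\|\vec d^{\,\dagger}\varphi\|$, and
$\vec d-\nabla=O(\nu)$ on $\cB''$. Using in addition
$\|\nabla\nabla\varphi\|=\|\nabla^2\varphi\|$, we obtain
\[
\nu\|\varphi\|+\|\nabla\varphi\|\leq C\lambda^{-1/2}\|Q_a\varphi\|,\qquad
\|\nabla\nabla\varphi\|\leq C(1+\nu\lambda^{-1/2})\|Q_a\varphi\|,
\]
with $C$ independent of $\lambda$ and $\nu$. Since $Z$ and its derivatives are
$O(1/\nu)$,
\[
\|\vec d\cdot Z\vec d\varphi\|\leq C(\nu^{-1}+\lambda^{-1/2})\|Q_a\varphi\| .
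\]
Fix $\lambda$ large. For all large $\nu$ the coupling term in (\ref{second}) is
then at most half the free term in norm, however large $X$ may be. The weight is
bounded above and below on $\cB''$, so two-component test functions satisfy
$\nu\|\varphi\|\leq C\|\cL_z\varphi\|$. The transpose of $\cL_z$ is $\cL_{-z}$.
By the Hahn-Banach theorem, $\cL_zy=\phi$ therefore has a solution in $\cB''$
with $\|y\|\leq C\|\phi\|/\nu$.

Now let $\vec p$ be a complex vector, not real, with $\vec p\cdot\vec p=1$. Its
real and imaginary parts are orthogonal and nonzero. Thus $\vec p\cdot\nabla$ is
a Cauchy-Riemann operator, and on functions of compact support it has the right
inverse
\[
(\vec p\cdot\nabla)^{-1}\phi(\vec x)=\frac1{2\pi}\int dt_1dt_2\,
\frac{\phi(\vec x-t_1{\rm Re}\,\vec p-t_2{\rm Im}\,\vec p\,)}{t_1+it_2},
\]
which is smooth in $\vec x$ and $\vec p$. Insert
$y_b=e^{ik_a\vec p\cdot\vec x}\sum_l\nu^{-l}\alpha_b^{(l)}$ in (\ref{second}),
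with $Z=-iX/\nu+\cdots$. Order $\nu^2$ gives $\alpha_b^{(0)}=0$ for $b\neq a$.
Order $\nu$ in component $a$ gives
\[
\vec p\cdot\nabla\alpha_a^{(0)}+\frac{w_a^2}{2c_a}(\vec p\cdot X\vec p\,)\,\alpha_a^{(0)}=0,\qquad
\alpha_a^{(0)}=\exp\Big[-\frac{w_a^2}{2c_a}(\vec p\cdot\nabla)^{-1}(\vec p\cdot X\vec p\,)\Big].
\]
At each further order $\alpha_b^{(l)}$, $b\neq a$, is fixed algebraically by
earlier terms, because $c_1\neq c_2$. Then $\alpha_a^{(l)}$ obeys the same
transport equation with a known source. It is found by dividing by
$\alpha_a^{(0)}$, cutting off the source outside $\cB''$ and applying
$(\vec p\cdot\nabla)^{-1}$.

Truncating the series leaves a residual smaller than any prescribed power of
$1/\nu$, which is removed by the solvability result just proved. Interior
elliptic estimates control five derivatives of the correction on $\cB'$, at the
cost of a fixed power of $\nu$. We thus have exact solutions in $\cB'$ with
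\beq
\label{cgo}
\vec v=e^{ik_a\vec p\cdot\vec x}\left[\frac{w_a}{c_a}\,\alpha_a^{(0)}(\vec x,\vec p\,)\,\vec p+O(1/\nu)\right].
\eeq
The leading amplitude never vanishes. The error bound holds together with four
derivatives in $\vec x$, uniformly on compact sets of nonreal $\vec p$.

The third step is algebraic. Given a complex vector $\vec\zeta\neq0$, call
$(\nu,\vec p_1,\vec p_2)$ admissible if $\nu>0$, if the $\vec p_a$ are nonreal
and nonparallel with $\vec p_a\cdot\vec p_a=1$, and if
$k_1\vec p_1+k_2\vec p_2=\vec\zeta$. In terms of $\vec z=k_1\vec p_1$ the
equations read
\[
\vec z\cdot\vec z=k_1^2,\qquad 2\vec z\cdot\vec\zeta=\vec\zeta\cdot\vec\zeta+k_1^2-k_2^2 .
\]
The second defines a complex plane on which $\vec z\cdot\vec z$ is a nonconstant
polynomial, so for fixed $\nu$ there are arbitrarily large solutions. These are
admissible, since a real $\vec p_a$, or $\vec p_2=\pm\vec p_1$, would bound
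$\vec z$. At an admissible point $\vec z\cdot\vec z$ and
$(\vec\zeta-\vec z)\cdot(\vec\zeta-\vec z)$ have independent gradients. Each
admissible triple can therefore be continued smoothly to nearby $\vec\zeta$.

We claim that a symmetric matrix $N$ with $\vec p_1\cdot N\vec p_2=0$ for all
admissible triples must vanish. These triples lie on the quadric
\[
c_1^2\,\vec z\cdot\vec z-c_2^2\,(\vec\zeta-\vec z)\cdot(\vec\zeta-\vec z)=0,
\]
which is irreducible because its quadratic part has rank three. Near an
admissible point, $\nu^2=c_1^2\vec z\cdot\vec z$ serves as one of two
holomorphic coordinates on it. The polynomial $\vec z\cdot N(\vec\zeta-\vec z)$
vanishes there for real $\nu$, hence for complex $\nu$, hence on the whole
quadric. It is then a constant $\lambda_0$ times the defining polynomial.
Comparison of the quadratic and linear terms gives
\[
N=-\lambda_0(c_1^2-c_2^2)\,{\bf 1},\qquad N\vec\zeta=2\lambda_0c_2^2\,\vec\zeta .
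\]
Thus $\lambda_0(c_1^2+c_2^2)=0$ and $N=0$. It follows that six admissible
triples can be chosen whose values of $\vec p_1\cdot N\vec p_2$ determine any
symmetric $N$. Their continuations do the same for nearby $\vec\zeta$.

The fourth step combines the other three. Cover the sphere $|\vec\zeta|=1$ by
finitely many patches, each with such a choice of six triples valid on its
closure. A general $\vec\zeta$ is reached by multiplying the frequencies by
$|\vec\zeta|$. In (\ref{ortho}) use the solution (\ref{cgo}) with $a=1$ for $X$
and with $a=2$ for $Y$. Regarding $X-Y$ as a six-vector, we get for large
$|\vec\zeta|$
\beq
\label{six}
\int d^3x\;e^{i\vec\zeta\cdot\vec x}
\left[\sigma(\vec x,\vec\zeta/|\vec\zeta|)+O(1/|\vec\zeta|)\right](X-Y)=0 .
\eeq
The $6\times6$ matrix $\sigma$ is smooth on each patch. It is invertible at
every $\vec x$, being a constant invertible matrix whose rows are multiplied by
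nonvanishing amplitudes and by $w_1w_2$. This is where $\beta\neq0$ is used.

Put $\vec\zeta=-\vec q-i\Lambda\hat x_3$, with $\vec q$ real and $\Lambda$
large, so that $|\vec\zeta|\geq\Lambda$ for every $\vec q$. Put also
$\Xi=e^{\Lambda x_3}(X-Y)$ and $\Sigma=\sup|\tilde\Xi|$. Let $\chi$ be a smooth
cutoff supported in $\cB'$ and equal to 1 on $\cB$. If $\phi$ has four bounded
derivatives, the transform of $\chi\phi$ decays like $q^{-4}$ and is integrable.
The transform of $\phi\,\Xi$ is then bounded by $C\Sigma$ times the $C^4$ norm
of $\phi$.

Fix any $\vec q_0$. For $|\vec q-\vec q_0|\leq\Lambda^{1/2}$ the direction of
$\vec\zeta$ moves by at most $2\Lambda^{-1/2}$, so for large $\Lambda$ it stays
within one patch. Let $\sigma_0(\vec x)$ be the value of $\sigma$ at $\vec q_0$
on that patch. By (\ref{six}), the transform of $\sigma_0\Xi$ is at most
$C\Lambda^{-1/2}\Sigma$ for these $\vec q$. For all other $\vec q$ it is at most
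$C\Sigma$. Now write $\Xi=(\chi\sigma_0^{-1})(\sigma_0\Xi)$ and compute
$\tilde\Xi(\vec q_0)$ as a convolution. The region
$|\vec q-\vec q_0|\leq\Lambda^{1/2}$ contributes at most
$C\Lambda^{-1/2}\Sigma$. So does its complement, owing to the $q^{-4}$ decay of
the transform of $\chi\sigma_0^{-1}$. The constants depend on neither $\vec q_0$
nor $\Lambda$, and so
\[
\Sigma\leq C\Lambda^{-1/2}\,\Sigma .
\]
Since $\Sigma$ is finite, it vanishes for large $\Lambda$. Hence $X=Y$, and the
proof is complete.

A few examples show what these results mean in practice. In the first two we
neglect $\beta$ and $\vec\omega_n$. For a straight filament of illuminated
length $\ell$, normal to the scattering plane, (\ref{born}) gives
\[
A^{(1)}_{22}=\Gamma\ell\left(H_s\sin\theta+\tfrac B2\cos\theta\right),
\]
with $H_s$ from (\ref{H22}). At small angles this is
$-2\Gamma\ell(D-\rho_s/\rho)/\theta$. Near the lambda point the small-angle
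signal from one vortex is therefore twice that of Ref. \cite{ls} in amplitude,
and four times in intensity.

Next take a ring of radius $R_0$ with axis $\hat x_3$, small compared with the
wavelength and lasting for many periods. Its vorticity transform is of order
$\Gamma qR_0^2$, whereas
$\tilde M_{ij}\approx\pi\Gamma R_0(\delta_{ij}+\delta_{i3}\delta_{j3})$.
Friction dominates at long wavelengths, and
\[
A^{(1)}_{22}\approx\tfrac\pi2B\Gamma R_0\,(\cos\theta+\hat k_3\hat r_3).
\]
Eqn. (\ref{density}) returns the circumference $2\pi R_0$ for any orientation of
the ring.

The last example is quantum turbulence. For $\beta=0$, first sound scattering
measures $\rho_s\vec\omega_s+\rho_n\vec\omega_n$, while in the conversion
channels
\[
H_n=-H_s=\frac1{q^2}\left(k_1^2g_1-2k_1k_2\frac{\sqrt{\rho_s\rho_n}}{\rho}\cos\theta\right).
\]
Conversion thus measures $\vec\omega_n-\vec\omega_s$ alone, and tests scale by
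scale whether the two fluids are locked together. To gauge multiple scattering,
take an isotropic unpolarized tangle 1 cm across, with $B\approx1$ and
$c_2\approx2\times10^3$ cm/s. If its profile has a nonnegative Fourier
transform, $\tau\leq0.07$ allows peak densities up to about $2\times10^5$
cm$^{-2}$. The tangle becomes opaque near $10^7$ cm$^{-2}$, where the Born
formula fails but the uniqueness theorem still applies. One practical limitation
should be noted. Eqn. (\ref{w1}) gives
$w_1\approx\sqrt{\rho_s/\rho_n}\,\beta TS/C_p$, whose magnitude is only a few
times $10^{-3}$ around 1.8 K, so the two components $\tilde M_{e3}$ will be hard
to measure. The Born inversion for the line density and the two vorticities does
not rely on this small factor.

In summary, we have obtained the Born amplitudes for both sounds with general
thermodynamics and with both fluids in motion, and have inverted them for the
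two vorticities and the local geometry of the tangle. Within the wave equation
(\ref{wave}), the inversion survives multiple scattering in weak targets, and an
unpolarized tangle is determined by its scattering at any opacity. The latter
statement is one of uniqueness only. We have not estimated its sensitivity to
noise, nor extended it to strong scattering by mean flows.

\end{document}
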